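# Establishing quantum critical scaling for interacting bosons in optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Density measurements near the vacuum-to-superfluid transition suggest that the equation of state of lattice bosons collapses onto a universal curve at low temperature. We determine exactly when this happens, for band minima that are quadratic or quartic along each axis. Below the upper critical dimension, we prove that every finite-range repulsion with an on-site part gives the pressure of the same scale-invariant gas, up to a power-law error. The result covers the whole critical region and includes two-dimensional lattices with one or two quartic directions. The scaled density profiles collapse, and their crossing points approach the critical point at a power-law rate. At or above the upper critical dimension, which includes the ordinary square lattice, the scaled density has no finite limit on the superfluid side.

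## 1. Introduction

A continuous quantum phase transition leaves temperature as the only energy scale in a wide region above the critical point [1]. For bosons in a lattice, the simplest example separates the vacuum from the superfluid [2]. The density is then expected to obey

$$n(\mu,T)\simeq T^{D/z}F\Big(\frac{\mu-\mu_c}{T}\Big),\tag{1}$$

where $D$ is the dimension and $z$ the dynamical exponent. Below the upper critical dimension, $F$ should not depend on the interaction at all, not even through a scale factor [3].

Trapped atoms allow a direct test, since one density profile scans a range of chemical potentials [4]. Zhang, Hung, Tung, Gemelke and Chin [5] found that cesium atoms in a square lattice are consistent with Eq. (1) at low temperature. They also found that the crossing points of the scaled profiles drift toward $\mu_c$ on cooling. A later measurement improved the collapse and extracted the exponents [6].

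The square lattice, however, sits at the upper critical dimension. There the scaling function depends on a coupling that vanishes logarithmically [3,7,8]. Rigorous work on the dilute planar gas concerns expansions in this small coupling [9].

The situation changes when the band minimum is quartic, as can be arranged by shaking the lattice [10,11]. The interaction is then relevant in two dimensions. Wu, Zhou and Wu [12] found an interacting fixed point for quartic dispersion by a perturbative renormalization group. Radić, Natu and Galitski [13] found numerically that correlated trial states have energy per particle of order $n^{4/3}$ when one direction is quartic. The closest rigorous result is due to Larson, Lundholm and Nam [14]: wave functions that vanish when two particles meet obey a Lieb–Thirring inequality for $(-\Delta)^s$ if and only if $2s>D$. This gives the expected power as a lower bound on the energy. To our knowledge, Eq. (1) with an interacting scaling function has not been proved above one dimension, where exact solutions are available [15].

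This paper gives such a proof, with an error estimate. Section 2 states the results and develops the estimates on short-distance correlations that they require. Section 3 derives the scaling of the pressure, the collapse and crossing of density profiles, and the failure of scaling from the upper critical dimension on.

## 2. Characterizing quantum criticality in the equation of state and pair correlations

### 2.1. Scaling of pressure and density

We set $k_B$, $\hbar$ and the lattice constant to one, and measure energies in units of a fixed tunneling energy. Each axis $a$ of $\mathbb Z^D$ is either *stiff* ($z_a=2$) or *soft* ($z_a=4$). With $w_a=4/z_a$, define

$$\theta=\sum_a\frac1{z_a},\qquad [\xi]=\Big(\sum_a\xi_a^{z_a}\Big)^{1/4},\qquad |\alpha|=\sum_a w_a\alpha_a ,$$

for vectors $\xi$ and multi-indices $\alpha$. The exponent $\theta$ replaces $D/z$, and we call $|\alpha|$ the weight of $\alpha$. The length $[\xi]$ obeys the triangle inequality and is multiplied by $\lambda$ under $\xi_a\to\lambda^{w_a}\xi_a$. The box $Q_L=\{|x_a|<L^{w_a}\text{ for all }a\}$ has volume $2^DL^{4\theta}$.

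The tunneling has finite range, so the dispersion $\varepsilon(k)$ is a real trigonometric polynomial. We assume

$$c[k]^4\le\varepsilon(k)\le C[k]^4\quad\text{on }[-\pi,\pi]^D ,\tag{2}$$

which places the critical point at $\mu_c=0$. Let $\varepsilon_0$ be the part of weight four of the Taylor series of $\varepsilon$, so that $|\varepsilon-\varepsilon_0|\le C[k]^5$. To allow for imperfect tuning we add $\eta B(k)$, where $B=\sum_{a\ \rm soft}2(1-\cos k_a)$. For $N$ bosons,

$$H=\sum_i\varepsilon(p_i)+\sum_{i<j}v(x_i-x_j),\qquad K=H+\sum_i\big(\eta B(p_i)-\mu\big).\tag{3}$$

The potential $v:\mathbb Z^D\to[0,\infty]$ is even and of finite range, with $v(0)>0$. This includes the Bose–Hubbard model at every $U\in(0,\infty]$.

Let $G(Q)=T\ln{\rm Tr}\,e^{-K/T}$, with the trace over all particle numbers and over wave functions supported in $Q$. It is nonnegative, increasing in $Q$, and additive over well-separated regions. Packing a large box with copies of $Q_L$ therefore shows that the pressure exists and satisfies

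$$P=\lim_{L'\to\infty}\frac{G(Q_{L'})}{|Q_{L'}|}\ \ge\ \Big(1-\frac CL\Big)\frac{G(Q_L)}{|Q_L|}.\tag{4}$$

The density $n$ is any number between the left and right $\mu$-derivatives of $P$.

We compare this model with the *impenetrable gas* in $\mathbb R^D$. It is given by Eq. (3) with $\varepsilon_0$, $B_0=\sum_{a\ \rm soft}k_a^2$ and $v=0$. Its form domain is the closure of the smooth functions with compact support in $Q^N$ that vanish near every plane $x_i=x_j$. Dilations preserve this condition, so its pressure has the exact form

$$P_*(\mu,T,\eta)=T^{1+\theta}\,\Phi\big(\mu/T,\ \eta/\sqrt T\big).\tag{5}$$

The function $\Phi$ depends only on $\varepsilon_0$.

**Theorem 1.** *Let $\theta<1$. Then $\Phi$ is finite everywhere. There are $\omega,C,E_0>0$, depending only on $\varepsilon$ and $v$, such that*

$$\big|P(\mu,T,\eta)-T^{1+\theta}\Phi(\mu/T,\eta/\sqrt T)\big|\le CE^{1+\theta+\omega}\tag{6}$$

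*whenever $T>0$ and $E=\max(T,|\mu|,\eta^2)\le E_0$.*

The bound is uniform as $T\to0$. The limit is not an ideal Bose gas, whose pressure is infinite for $\mu>0$. Let $F(x,y)$ denote the right derivative of $\Phi(x,y)$ in $x$.

**Theorem 2.** *Let $\theta<1$ and fix $A>0$. For small $T$, put $\delta=T^{\omega/2}$.*

*(a) If $x=\mu/T$ and $y=\eta/\sqrt T$ lie in $[-A,A]$, then*

$$F(x-\delta,y)-C\delta\ \le\ n/T^\theta\ \le\ F(x+\delta,y)+C\delta .$$

*(b) Let $\eta=0$ and fix $\tau>1$. The scaled densities at temperatures $T$ and $\tau T$, as functions of $\mu$, change order in the window $|\mu|\le AT$. Every crossing in this window satisfies $|\mu|\le CT^{1+\omega/2}$.*

**Proposition 3.** *Let $\theta\ge1$ and $\eta=0$. For every $x>0$, both $P(xT,T)/T^{1+\theta}$ and $n(xT,T)/T^\theta$ tend to infinity as $T\to0$.*

Thus, among the bands (2), a finite scaling function exists for all $\mu/T$ if and only if $\theta<1$. Proposition 3 is the expected behavior [3,7] and is included to show that the condition is sharp. The cases with $\theta<1$ are:

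| $D$ | $(z_a)$ | $\theta$ |
|---|---|---|
| 1 | $(2)$ | $1/2$ |
| 1 | $(4)$ | $1/4$ |
| 2 | $(2,4)$ | $3/4$ |
| 2 | $(4,4)$ | $1/2$ |
| 3 | $(4,4,4)$ | $3/4$ |

The third case requires tuning a single parameter of the square lattice. Let $t$ be the tunneling along the first axis. Along the second, take nearest-neighbor tunneling $4t'+\eta$ and next-nearest-neighbor tunneling $-t'<0$. Up to a constant, the band is

$$2t(1-\cos k_1)+4t'(1-\cos k_2)^2+2\eta(1-\cos k_2).$$

Here $\varepsilon_0=tk_1^2+t'k_2^4$. At $\eta=0$, rescaling the axes shows that $n/[(T/t)^{1/2}(T/t')^{1/4}]$ collapses onto one function of $\mu/T$, the same for all $t$, $t'$ and $U>0$.

We note the limits of these results. The exponent $\omega$ is small and not optimized; power counting suggests $1-\theta$, which we do not prove. We have no closed form for $\Phi$ in two dimensions. We also do not exclude jumps of $F$, and Theorem 2 holds whether or not they occur. Finally, Eq. (3) is a static single-band model, so heating in a driven lattice is not addressed.

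### 2.2. Short-distance correlations

Throughout this subsection $\theta<1$, and $E$ is a small number with $T,|\mu|,\eta^2\le E$. We treat the lattice gas and the impenetrable gas together. For the latter, $\varepsilon$ and $B$ mean $\varepsilon_0$ and $B_0$. Constants depend only on $\varepsilon$ and $v$, and never on $N$, $E$ or the box. We write $q$ for the quadratic form of $H$.

On the lattice, $\nabla_a$ is the forward difference and $S^m$ is translation by $m$. In the continuum, $\nabla_a$ is the derivative and $S^m=1$. In both cases

$$\nabla^\alpha(fu)=f\,\nabla^\alpha u+\sum_{0\ne\beta\le\alpha}\binom\alpha\beta(\nabla^\beta f)\,S^\beta\nabla^{\alpha-\beta}u .\tag{7}$$

The kinetic energy is a finite sum

$$\varepsilon(p)=\sum_{|\alpha|=|\beta|=2}\sum_m c_{\alpha\beta m}(\nabla^\alpha)^*S^m\nabla^\beta .\tag{8}$$

To see this on the lattice, write $\varepsilon$ as a plane wave times a polynomial in the variables $e^{ik_a}-1$. By Eq. (2), every monomial has weight at least four. Since $w_a\in\{1,2\}$, it contains two factors of weight two. The continuum case is the same with the variables $k_a$.

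Equation (2) also shows that $\langle u,\varepsilon u\rangle$ is comparable to $\sum_{|\alpha|=2}\|\nabla^\alpha u\|^2$, and that

$$\|\nabla^\gamma u\|\le CE^{|\gamma|/4-1/2}\|(\varepsilon+E)^{1/2}u\|\quad(|\gamma|\le2),\qquad |\eta B|\le C(E\varepsilon)^{1/2}.\tag{9}$$

We will also use Berezin's inequality, a consequence of Jensen's inequality. If $\varepsilon_Q$ is the restriction of $\varepsilon(p)$ to a box and $\varphi\ge0$ is convex, then ${\rm tr}\,\varphi(\varepsilon_Q)\le C|Q|\int\varphi(\varepsilon(k))\,dk$.

*A. A Hardy inequality for one pair*

Let $\rho(r)=(1+[r]^4)^{1/4}$. When no argument is shown, $\rho$ means $\rho(x_1-x_2)$. Put $h_{12}=\varepsilon(p_1)+\varepsilon(p_2)+v(x_1-x_2)$.

**Lemma 4.** *If $u$ is in the form domain and is symmetric in $x_1,x_2$, then*

$$\|u\|_*^2:=\sum_{i=1,2}\sum_{|\alpha|\le2}\|\rho^{|\alpha|-2}\nabla_i^\alpha u\|^2\le C\langle u,h_{12}u\rangle .$$

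*Proof.* We suppress the other particles. In the continuum it suffices to take $u$ smooth and zero near $x_1=x_2$. Define

$$\Delta_ru(x)=u(x+r,x+r)-u(x+r,x)-u(x,x+r)+u(x,x).$$

Bose symmetry gives

$$2u(x+r,x)=u(x+r,x+r)+u(x,x)-\Delta_ru(x).\tag{10}$$

The diagonal terms vanish in the continuum. On the lattice their squared norms are at most $\langle u,vu\rangle/v(0)$. Moreover $\int\rho(r)^{-4}dr<\infty$ because $\theta<1$, where the integral is a sum on the lattice. So the diagonal terms contribute at most $C\langle u,h_{12}u\rangle$ to $\|\rho^{-2}u\|^2$.

For the last term, let $u_j$ be the part of $u$ with $2^{-j-1}<\max([k_1],[k_2])\le2^{-j}$. Put $e_j=\|(\varepsilon(p_1)+\varepsilon(p_2))^{1/2}u_j\|$, so that $\|u_j\|\le C4^je_j$.

The operation $\Delta_r$ multiplies by $(e^{ik_1\cdot r}-1)(e^{ik_2\cdot r}-1)$ and then restricts to the diagonal. For $2^l\le\rho(r)<2^{l+1}$, this multiplier is at most $C\min(1,4^{l-j})$ on the Fourier support of $u_j$. At fixed total momentum, $k_1$ ranges over a set of measure at most $C2^{-4\theta j}$. The Cauchy–Schwarz inequality in $k_1$ gives

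$$\|\Delta_ru_j\|\le C4^{(1-\theta)j}\min(1,4^{l-j})\,e_j .$$

The $l$-th shell in $r$ has measure at most $C2^{4\theta l}$. Hence

$$\Big(\int_{{\rm shell}\ l}\rho(r)^{-4}\|\Delta_ru\|^2dr\Big)^{1/2}\le C\sum_j4^{-(1-\theta)(l-j)}\min(1,4^{l-j})\,e_j .$$

Since $0<\theta<1$, this kernel is summable in $l-j$. By Young's inequality, the sum of the squares over $l$ is at most $C\sum_je_j^2$. This proves the bound for $\alpha=0$.

The case $|\alpha|=2$ follows from Eq. (2). If $|\alpha|=1$, then $\nabla^\alpha=\nabla_a$ for a soft axis. Summation or integration by parts gives

$$\|\rho^{-1}\nabla_au\|^2\le C\|\rho^{-2}u\|\big(\|\nabla_a^2u\|+\|\rho^{-1}\nabla_au\|\big),$$

which reduces this case to the other two. ∎

*B. Stability and finite-size effects*

**Lemma 5.** *Let $L=RE^{-1/4}$ with $R\ge9$. In $Q_L$, for $0<T'\le2E$,*

$$T'\ln{\rm Tr}\exp\Big(-\frac{K-\frac14(H+EN)}{T'}\Big)\le C_0ER^{4\theta}.\tag{11}$$

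*Moreover,*

$$\Big|P-\frac{G(Q_L)}{|Q_L|}\Big|\le CE^{1+\theta}R^{-1/2}.\tag{12}$$

*Proof.* We use localization in Fock space [16]. Let $E^{-1/4}\le\ell'\le\ell$ and $\zeta=(\ell'E^{1/4})^{-1}\le1$. Tile space with translates of $Q_\ell$. Choose smooth functions $\chi_\nu$, one per tile, with bounded overlap and

$$\sum_\nu\chi_\nu^2=1,\qquad|\nabla^\beta\chi_\nu|\le C\ell'^{-|\beta|}.$$

Each can be supported in a lattice translate of $Q_{\ell+2\ell'}$.

Insert Eq. (7) into Eq. (8) to expand $\sum_\nu\chi_\nu\varepsilon\chi_\nu$. In the term where no derivative hits $\chi_\nu$, the shift $S^m$ is multiplied by $\sum_\nu\chi_\nu(x)\chi_\nu(x+m)=1+O(1/\ell')$. By Eq. (9), every other term is bounded by $C\zeta(\varepsilon+E)$. The same argument applies to $\eta B$. So both one-body operators are reproduced up to $\pm C\zeta(\varepsilon+E)$.

Let $\mathcal U$ be the second quantization of the isometry $u\mapsto(\chi_\nu u)_\nu$. It maps Fock space isometrically into the tensor product of the Fock spaces of the boxes, and it respects the form domains. Since $\sum_\nu\chi_\nu(x)^2\chi_\nu(x')^2\le1$, the interaction can only decrease. With $W=\sum_i(\varepsilon(p_i)+E)$, we obtain

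$$\mathcal U^*\sum_\nu K_\nu\,\mathcal U\le K+C\zeta W,\qquad\mathcal U^*\sum_\nu H_\nu\,\mathcal U\le H+C\zeta W .\tag{13}$$

Take first $\ell=\ell'=E^{-1/4}$ and consider one box $Q_{3\ell}$. We count close pairs, in the spirit of local exclusion arguments [17]. Summing Lemma 4 over pairs gives

$$\sum_{i<j}\rho(x_i-x_j)^{-4}\le CNH .$$

For $1\le m\le\ell$, cut the box into at most $C'm^{4\theta}$ cells of diameter at most $\ell/m$. If $N\ge2C'm^{4\theta}$, at least $N^2/(4C'm^{4\theta})$ pairs share a cell. For smaller $N$ we use $H_\nu\ge0$. In both cases

$$H_\nu\ge c\,m^{4-4\theta}EN_\nu-Cm^4E .\tag{14}$$

Because $\theta<1$, the coefficient of $EN_\nu$ can be made as large as we wish by fixing $m$ large.

Equations (9) and (13) give

$$K-\tfrac14(H+EN)\ \ge\ \tfrac12H-CEN\ \ge\ \mathcal U^*\sum_\nu(cH_\nu-CEN_\nu)\,\mathcal U .$$

Apply Eq. (14) to half of $cH_\nu$. Each summand is then bounded below by $\sum_i(c'\varepsilon(p_i)+E)-CE$. By Berezin's inequality, $T'$ times the logarithm of the partition function of this ideal gas is at most $CE$. At most $CR^{4\theta}$ boxes meet $Q_L$, so the min–max principle gives Eq. (11).

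Equation (11), the Gibbs variational principle and $G\ge0$ imply

$$G(Q_L)+\tfrac14\langle H+EN\rangle\le CE^{1+\theta}|Q_L|\tag{15}$$

in the Gibbs state. Together with Eq. (4), this gives the lower bound on $P$ in Eq. (12).

For the upper bound, take $\ell'=R^{1/2}E^{-1/4}$ and $\ell=L-2\ell'$, so that $\zeta=R^{-1/2}$. Apply $\mathcal U$ to the Gibbs state of a much larger box. Its entropy is unchanged. The variational principle, Eq. (13) and Eq. (15) then give

$$P\le G(Q_L)/|Q_\ell|+C\zeta E^{1+\theta}.$$

Finally, $|Q_L|/|Q_\ell|\le1+CR^{-1/2}$. ∎

*C. Decay near collisions*

Low-lying states have little kinetic energy near a collision. To show this we adapt the method of Davies [18], which derives boundary decay from a Hardy inequality and was extended to fourth order by Barbatis [19]. We use a weight that depends on a single pair. This makes the decay exponent independent of the number of particles.

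**Lemma 6.** *There is $s\in(0,\frac12]$ with the following property. Let $\Psi$ be a normalized state of $N\ge2$ bosons in a box, with $q(\Psi)\le\Lambda$. Suppose that $q(\phi,\Psi)=\langle\phi,f\rangle$ for all $\phi$ in the form domain, where $f$ is symmetric and $\|f\|\le\Lambda$. For $b\ge1$, let $\mathbf 1_{12}$ be the indicator of $[x_1-x_2]\le6b$. Then*

$$\|\mathbf 1_{12}\,\rho^{|\alpha|-2}\nabla_i^\alpha\Psi\|\le Cb^s\Lambda^{1/2+s/4}\tag{16}$$

*for $i=1,2$ and $|\alpha|\le2$, and for all $i$ when $|\alpha|=2$.*

*Proof.* Put $g=\rho^{-s}$ and $u=g\Psi$. Since $\Psi$ and $f$ are symmetric, the equation for $\Psi$ also holds for nonsymmetric $\phi$. Choosing $\phi=g^2\Psi$ gives

$$q(gu,g^{-1}u)=\langle g^2\Psi,f\rangle .$$

The weight $g$ commutes with all interactions and with the kinetic energy of particles $3,\dots,N$.

For $\beta\ne0$ we have $|\nabla^\beta g^{\pm1}|\le Cs\,g^{\pm1}\rho^{-|\beta|}$. By Eq. (7), for $i=1,2$ and $|\alpha|=2$,

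$$\|g^{\mp1}\nabla_i^\alpha(g^{\pm1}u)-\nabla_i^\alpha u\|\le Cs\|u\|_* .$$

Also $gS^mg^{-1}=(1+O(s))S^m$ for the shifts in Eq. (8). Equation (8) and Lemma 4 now give

$$|q(gu,g^{-1}u)-q(u)|\le Cs\|u\|_*^2\le C's\,q(u).$$

The constant $C'$ does not depend on $N$. Fix $s$ with $C's\le\frac12$. Hölder's inequality and Lemma 4 yield

$$q(u)\le2\Lambda\|\rho^{-2s}\Psi\|\le2\Lambda\|\rho^{-2}\Psi\|^s\le C\Lambda^{1+s/2}.$$

Now write $\Psi=g^{-1}u$, and note that $g^{-1}\le Cb^s$ on the support of $\mathbf 1_{12}$. For $i=1,2$, Eq. (16) follows from Eq. (7) and Lemma 4 applied to $u$. For $i\ge3$ it follows from $\nabla_i^\alpha\Psi=g^{-1}\nabla_i^\alpha u$. ∎

## 3. Derivation of the scaling laws

### 3.1. Scaling of the pressure

Lemma 5 shows that $P_*$ is finite for small $E$. By Eq. (5), $\Phi$ is then finite everywhere.

To prove Eq. (6), we carry low-lying states from one model to the other in three steps. Unprimed symbols refer to either model and primed symbols to the other. Take $s$ valid for both, and set

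$$R=E^{-s/300},\qquad L=RE^{-1/4},\qquad b=E^{-1/8},\qquad M=C_0R^{4\theta},$$

with $C_0\ge1$ from Eq. (11). Since $\theta<1$, the quantity $\sigma=M^7E^{s/8}$ tends to zero with $E$. We write $\|\phi\|_W^2=\langle\phi,W\phi\rangle$.

*A. Restricting to low energies*

Call an eigenvalue of $K$ in $Q_L$ *low* if it is at most $EM$. By Eq. (11) with $T'=2T$, the other eigenvalues contribute at most

$$e^{-EM/2T}\,{\rm Tr}\,e^{-K/2T}\le1$$

to the partition function. The vacuum alone contributes $1$. Hence

$$G(Q_L)\le T\ln2+T\ln\sum_{\rm low}e^{-\lambda/T}.\tag{17}$$

Fix $N$, and let $\lambda_j$ be the $j$-th eigenvalue in that sector. Suppose it is low, and let $\Psi$ be a normalized vector in the span of the first $j$ eigenvectors. Equation (11) implies $K\ge\frac14(H+EN)-EM$. Therefore

$$q(\Psi)+EN\le8EM,\qquad\|K\Psi\|\le EM,$$

and in particular $N\le8M$.

The function $f=K\Psi-\sum_i(\eta B(p_i)-\mu)\Psi$ satisfies $q(\phi,\Psi)=\langle\phi,f\rangle$. Equation (9) gives $\|f\|\le CEM$. So Lemma 6 applies with $\Lambda=CEM$, and the right side of Eq. (16) is at most $CME^{1/2+s/8}$.

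*B. Removing the collisions*

Introduce the Jastrow factor $J=\prod_{i<j}\vartheta\big([x_i-x_j]/b\big)$. Here $\vartheta$ is smooth, takes values in $[0,1]$, vanishes on $[0,3]$ and equals one on $[4,\infty)$. For $0<|\beta|\le2$,

$$1-J\le\sum_{i<j}\mathbf 1_{ij},\qquad|\nabla_i^\beta J|\le CNb^{-|\beta|}\sum_{j\ne i}\mathbf 1\big([x_i-x_j]\le5b\big).$$

On the support of $\mathbf 1_{ij}$ we have $b^{-|\beta|}\le C\rho(x_i-x_j)^{-|\beta|}$. Equations (7) and (16) thus give, for $|\alpha|=2$,

$$\|\nabla_i^\alpha((1-J)\Psi)\|\le CM^3E^{1/2+s/8},\qquad\|(1-J)\Psi\|\le CM^3b^2E^{1/2+s/8}.$$

Summing over $i$ gives $\|(1-J)\Psi\|_W^2\le CM^7E^{1+s/4}$.

Let $h=\varepsilon+\eta B-\mu$, and let $\mathfrak t$ be the form of $\sum_ih(p_i)$. By Eq. (9), $|\mathfrak t(\phi,\psi)|\le C\|\phi\|_W\|\psi\|_W$. Since $v\ge0$, we also have $\mathfrak t(\Psi)\le\lambda_j$. The state $\Psi_1=J\Psi$ therefore satisfies

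$$\mathfrak t(\Psi_1)\le\lambda_j+C\sigma E,\qquad\|\Psi_1\|_W^2\le CEM,\qquad0\le1-\|\Psi_1\|^2\le C\sigma/M .\tag{18}$$

*C. Passing between lattice and continuum*

Choose a smooth $\kappa\ge0$ with integral one and compact support in $[x]<1$. Let $\kappa_b(x)=b^{-4\theta}\kappa\big((x_a/b^{w_a})_a\big)$. Define a one-particle map $I$ from the unprimed space to the primed space by

$$(Iu)(x')=\int\kappa_b(x'-x)\,u(x)\,dx ,$$

where the integral is a sum if $x$ is a lattice point.

Put $\Psi_2=I^{\otimes N}\Psi_1$. This function is symmetric and supported in $Q_{L+b}^N$. It vanishes whenever two particles are closer than $b$. So it lies in the primed form domain and has no interaction energy for small $E$, whatever the size of $v$.

Let $I_0$ act in momentum space by multiplication with $\hat\kappa_b(k)\mathbf 1([k]\le b^{-1/2})$. These momenta lie inside the Brillouin zone, so they belong to both models. The map $I$ multiplies by $\hat\kappa_b$ at all momenta. It does so after periodic extension if it starts on the lattice, and before periodization if it ends there. Since $|\hat\kappa_b(k)|\le C_m(b[k])^{-m}$ for every $m$,

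$$\|(1+\varepsilon')^{1/2}(I-I_0)\|\le C_mb^{-m}\quad\text{for every }m .$$

We have $\|I_0\|\le1$ and $\|I\|^N\le2$. Replacing the $N$ factors one at a time gives

$$\|\Psi_2-I_0^{\otimes N}\Psi_1\|_{W'}\le CE^{10}.$$

This error is negligible in both the norm and the energy.

The operator $I_0^{\otimes N}$ is multiplication by a function $\Theta(k_1,\dots,k_N)$ with $0\le1-|\Theta|^2\le Cb\sum_i[k_i]$. Hölder's inequality and Eq. (18) give

$$\langle\Psi_1,(1-|\Theta|^2)\Psi_1\rangle\le CbN(EM)^{1/4}\le CM^{5/4}E^{1/8}.$$

On the support of $\Theta$ we have $|h'(k_i)-h(k_i)|\le CE^{1/16}\varepsilon(k_i)$. In addition, $\sum_ih(k_i)+CEN\ge0$ everywhere. It follows that

$$\mathfrak t'(\Theta\Psi_1)\le\mathfrak t(\Psi_1)+CEN\cdot M^{5/4}E^{1/8}+CE^{1/16}\cdot EM .$$

Using $s\le\frac12$ and Eq. (18), we conclude that

$$\langle\Psi_2,K'\Psi_2\rangle\le\lambda_j+C\sigma E,\qquad\big|\|\Psi_2\|^2-1\big|\le C\sigma/M .$$

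The map $\Psi\mapsto\Psi_2$ is linear, and the last bound shows that it is injective. Since $|\lambda_j|\le EM$, the min–max principle gives

$$\lambda_j'(Q_{L+b})\le\lambda_j(Q_L)+C\sigma E\le\lambda_j(Q_L)+E$$

for every low eigenvalue and small $E$. The sector $N=0$ is trivial, and for $N=1$ step B is not needed.

Equation (17) now yields $G(Q_L)\le G'(Q_{L+b})+2E$. Divide by $|Q_L|=2^DR^{4\theta}E^{-\theta}$ and apply Eq. (12) to both models. Since $4\theta\ge1$ and $b/L\le1/R$,

$$P\le P'+CE^{1+\theta}R^{-1/2}.$$

Exchanging the two models proves Theorem 1 with $\omega=s/600$. ∎

### 3.2. Density profiles and crossing points

The pressure is convex in $\mu$. With $\delta=T^{\omega/2}$, Theorem 1 gives

$$\frac n{T^\theta}\le\frac{P(\mu+\delta T)-P(\mu)}{\delta T^{1+\theta}}\le\frac{\Phi(x+\delta,y)-\Phi(x,y)}\delta+C\delta\le F(x+\delta,y)+C\delta .$$

The lower bound follows in the same way from $\mu-\delta T$. This proves Theorem 2(a).

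To locate the crossing points, we need $F$ to increase at a definite rate. This follows from scale invariance. Set $\eta=0$ and drop the argument $y$.

One-particle states and Eq. (4) show that $\Phi>0$. Comparison with the ideal gas shows that $\Phi(x)\to0$ as $x\to-\infty$. Since $\Phi$ is convex, $F>0$ everywhere.

By the variational principle, $P_*$ is jointly convex in $(\mu,T)$. It is also homogeneous of degree $1+\theta$. Thus $P_*^{1/(1+\theta)}$ is positive, homogeneous of degree one, and has convex sublevel sets. Such a function is convex. Hence $\psi=\Phi^{1/(1+\theta)}$ is convex, and its right derivative $\psi'$ is positive.

From $F=(1+\theta)\psi^\theta\psi'$ we obtain, for $x\le x'$ in any bounded interval,

$$F(x')-F(x)\ge(1+\theta)\psi'(x)\big(\psi(x')^\theta-\psi(x)^\theta\big)\ge c\,(x'-x).\tag{19}$$

Let $\mu=xT$ with $C_1\delta\le x\le A$. By part (a) and Eq. (19), for large enough $C_1$,

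$$\frac{n(\mu,T)}{T^\theta}-\frac{n(\mu,\tau T)}{(\tau T)^\theta}\ge F(x-C\delta)-F(x/\tau+C\delta)-C\delta\ge c\,(1-1/\tau)\,x-C'\delta>0 .$$

The same estimate gives a negative difference for $-A\le x\le-C_1\delta$. The two curves therefore change order, and in this window they can cross only where $|\mu|<C_1T^{1+\omega/2}$. This proves Theorem 2(b). ∎

The crossing method of Refs. [4,5] thus locates the critical point in these lattices with an error that is a power of $T$ smaller than the thermal energy.

### 3.3. Scaling at and above the upper critical dimension

It remains to prove Proposition 3. Fix $x>0$ and put $\mu=xT$. Let $\phi_L$ be the normalized restriction to the lattice of a fixed smooth bump, dilated to $Q_L$. Then $|\nabla^\gamma\phi_L|\le CL^{-2\theta-|\gamma|}$, and its kinetic energy is at most $CL^{-4}$. Choose $L=AT^{-1/4}$, with $A$ fixed so that this energy is at most $\mu/2$.

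For fixed $N$, multiply $\phi_L^{\otimes N}$ by

$$J=\prod_{i<j}\vartheta_0\Big(\frac{\ln\rho(x_i-x_j)}{\ln L}\Big),$$

where $\vartheta_0$ rises smoothly from $0$ at $\frac14$ to $1$ at $\frac12$. For large $L$ the resulting state has no interaction energy, and its norm tends to one.

Each factor of $J$ differs from one only for $\rho\le L^{1/2}$. For $\beta\ne0$, its difference $\nabla^\beta$ is bounded by $C\rho^{-|\beta|}/\ln L$. Products of two first differences are bounded by the sum of their squares. By Eq. (7), the kinetic energy of $(1-J)\phi_L^{\otimes N}$ is at most

$$C_NL^{-4\theta}\sum_{\rho(r)\le CL^{1/2}}\Big(L^{-4}+\frac{L^{-2}\rho(r)^{-2}+\rho(r)^{-4}}{\ln^2L}\Big).$$

For $\theta\ge1$ this is $o(L^{-4})=o(T)$. Hence $G(Q_L)\ge N\mu/2-o(T)$, and Eq. (4) gives

$$\liminf_{T\to0}\frac{P(xT,T)}{T^{1+\theta}}\ge\frac{Nx}{2^{D+1}A^{4\theta}} .$$

Since $N$ is arbitrary, the scaled pressure diverges. Comparison with the ideal gas gives $P(-T,T)\le CT^{1+\theta}$. By convexity,

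$$n(xT,T)\ge\frac{P(xT,T)-P(-T,T)}{(x+1)T},$$

so the scaled density diverges as well. ∎

For the square lattice of Refs. [5,6], $\theta=1$. The divergence there is expected to be logarithmic [7,8], which is compatible with an approximate collapse over the measured range of temperatures. Theorems 1 and 2 show that making one axis quartic turns the collapse into an asymptotically exact law.

## References

[1] S. Sachdev, *Quantum Phase Transitions* (Cambridge University Press, 1999).

[2] M. P. A. Fisher, P. B. Weichman, G. Grinstein and D. S. Fisher, Phys. Rev. B **40**, 546 (1989).

[3] S. Sachdev, T. Senthil and R. Shankar, Phys. Rev. B **50**, 258 (1994).

[4] Q. Zhou and T.-L. Ho, Phys. Rev. Lett. **105**, 245702 (2010); K. R. A. Hazzard and E. J. Mueller, Phys. Rev. A **84**, 013604 (2011).

[5] X. Zhang, C.-L. Hung, S.-K. Tung, N. Gemelke and C. Chin, New J. Phys. **13**, 045011 (2011).

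[6] X. Zhang, C.-L. Hung, S.-K. Tung and C. Chin, Science **335**, 1070 (2012); arXiv:1109.0344.

[7] D. S. Fisher and P. C. Hohenberg, Phys. Rev. B **37**, 4936 (1988).

[8] A. Rançon and N. Dupuis, arXiv:1203.1788; Y. Rabahi, I. Balog and A. Rançon, arXiv:2611.30407.

[9] A. Deuchert, S. Mayer and R. Seiringer, arXiv:1910.03372; S. Mayer and R. Seiringer, arXiv:2002.08281; F. Haberberger and L. Junge, arXiv:2604.10270.

[10] C. V. Parker, L.-C. Ha and C. Chin, Nature Physics **9**, 769 (2013).

[11] H. C. Po and Q. Zhou, arXiv:1408.6421.

[12] J. Wu, F. Zhou and C. Wu, arXiv:1509.03953.

[13] J. Radić, S. S. Natu and V. Galitski, arXiv:1505.07143.

[14] S. Larson, D. Lundholm and P. T. Nam, arXiv:1901.04963.

[15] M. Girardeau, J. Math. Phys. **1**, 516 (1960); C. N. Yang and C. P. Yang, J. Math. Phys. **10**, 1115 (1969).

[16] J. Dereziński and C. Gérard, Rev. Math. Phys. **11**, 383 (1999); M. Lewin, J. Funct. Anal. **260**, 3535 (2011).

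[17] D. Lundholm, F. Portmann and J. P. Solovej, arXiv:1402.4463.

[18] E. B. Davies, arXiv:math/9809171.

[19] G. Barbatis, arXiv:math/0404529.
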